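\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CM}{\widehat G}
\newcommand{\OP}{O_{\Pp}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Unimodality in random regular graphs]{Unimodality of the independent set sequence of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

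\begin{document}

\begin{abstract}
We prove that, for every fixed $d\geq3$, the number of independent sets of size $k$ in a uniformly random $d$-regular graph is with high probability a unimodal function of $k$. We also locate the mode up to an error that is bounded in probability. The main step is to show that the ratio of consecutive terms converges to a monotone function of the density, all the way up to the independence number. We derive this from a concavity property, obtained by interpolation with different cardinalities prescribed on two blocks of vertices. Near the mode, an expansion of the second moment gives log-concavity. The convergence of ratios also holds for $G(n,c/n)$ with any $c>0$, where it confines any failure of unimodality to $o(n)$ consecutive indices.
\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G$, let $i_k(G)$ be the number of independent sets of size $k$, and let $\alpha(G)$ be the independence number. Write
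\[
  r_k(G)=\frac{i_{k+1}(G)}{i_k(G)},\qquad 0\leq k\leq\alpha(G).
\]
The independent set sequence $(i_k(G))_{k\geq0}$ is \emph{unimodal} if, for some $m$,
\[
  i_0\leq i_1\leq\dots\leq i_m\geq i_{m+1}\geq\cdots.
\]
An index that maximizes $i_k$ is a \emph{mode}. The sequence is strictly log-concave at $k$ if $i_k^2>i_{k-1}i_{k+1}$, that is, if $r_k<r_{k-1}$.

Alavi, Malde, Schwenk, and Erd\H os \cite{AMSE} showed that the terms $i_1,\dots,i_\alpha$ can occur in any relative order, and asked whether forests have unimodal sequences. Fang, Lu, Nevo, Yao, and Zheng \cite{FLNYZ} recently proved this for all sufficiently large forests; see also \cite{LVZ}. Unimodality holds for claw-free graphs \cite{CS}, and so for graphs of maximum degree two. Galvin \cite{Galvin} proved it for sufficiently dense random bipartite graphs.

Heilman \cite{Heilman} took up the problem for sparse random graphs. Let $G_{n,d}$ be a uniformly random simple $d$-regular graph on $[n]$, where $dn$ is even. For $\varepsilon>0$ and $d\geq10^{10/\varepsilon}$, he showed that the sequence of $G_{n,d}$ increases up to about $(1-\varepsilon)\alpha(G_{n,d})/2$. His theorem leaves open the neighborhood of the mode, the decreasing part of the sequence, and all small degrees. We settle the problem for every $d$.

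Let $a_d$ and $b_d$ be the unique solutions in $(0,1/2)$ of
\begin{equation}\label{eq:ab}
  a_d(1-a_d)^{d-1}=(1-2a_d)^d,
  \qquad
  2\log\frac{1-b_d}{b_d}=\frac{d\,b_d}{1-b_d}.
\end{equation}
We will see that $a_d<b_d$. The notation $X_n=\OP(t_n)$ means that $X_n/t_n$ is bounded in probability.

\begin{theorem}\label{thm:main}
Fix $d\geq3$. As $n\to\infty$ with $dn$ even, the independent set sequence of $G_{n,d}$ is unimodal with high probability, and its modes are $a_dn+\OP(1)$. Moreover, for every $x<b_d$, with high probability the sequence is strictly log-concave at every $k$ with $1\leq k\leq xn$.
\end{theorem}

As $d\to\infty$, we have $b_d\sim2(\log d)/d$, which is also the asymptotic value of the independence ratio \cite{FL}. For large $d$, the last assertion therefore covers almost the whole sequence. Our second theorem describes the ratios over their entire range, and applies to Erd\H os--R\'enyi graphs as well.

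\begin{theorem}\label{thm:ratio}
Let $G_n=G_{n,d}$ with $d\geq3$ fixed, or let $G_n=G(n,c/n)$ with $c>0$ fixed. There is a continuous nonincreasing function $\rho\colon(0,1]\to[0,\infty)$ such that, for every $\delta>0$,
\begin{equation}\label{eq:ratio-limit}
  \max_{\delta n\leq k\leq\alpha(G_n)}\bigl|r_k(G_n)-\rho(k/n)\bigr|\longrightarrow0
\end{equation}
in probability. For $G(n,c/n)$, the equation $\rho(\gamma_c)=1$ has a unique solution. For every $\varepsilon>0$, with high probability the sequence is strictly increasing for $k\leq(\gamma_c-\varepsilon)n$ and strictly decreasing for $(\gamma_c+\varepsilon)n\leq k\leq\alpha(G_n)$.
\end{theorem}

For $G(n,c/n)$, Heilman obtained monotonicity outside a window of relative width $\varepsilon$ when $c\geq10^{10/\varepsilon}$, and partial ranges for $c\in\{1,2,e\}$. Theorem~\ref{thm:ratio} gives a window of width $o(n)$ for every $c$. We do not prove unimodality inside this window for $G(n,c/n)$.

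The proof uses the interpolation method of Bayati, Gamarnik, and Tetali \cite{BGT}, in the form due to Salez \cite{Salez} and Huang \cite{Huang}. Aronow and Lopatto \cite{AL} applied this form to arbitrary fixed families of cuts, with unequal cardinalities on the two blocks. We use their device at positive temperature. The second moment of $i_k$ in random regular graphs has been studied by Bhatnagar, Sly, and Tetali \cite{BST} and by Gerencs\'er and Harangi \cite{GH}, among others. The work closest to our Section~\ref{sec:moments} is that of Chen, Wang, and Zhang \cite{CWZ}, who use small subgraph conditioning to find a zero-free region for the independence polynomial of $G_{n,d}$ up to the replica symmetry breaking threshold. Unimodality also requires control beyond that threshold, which Theorem~\ref{thm:ratio} provides.

\subsection{Proof sketch}
The argument has three parts. We begin by showing that
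\[
  s(x)=\lim_{n\to\infty}\frac1n\log i_{\lfloor xn\rfloor}(G_n)
\]
exists and is concave below the independence ratio. To do so, we replace the independence constraint by a penalty for each induced edge. We then take two blocks of $n$ vertices and consider the sets having $k$ vertices in the first and $k'$ in the second. Interpolation shows that, up to a sublinear error, their free energy is at least as large in one random graph on $2n$ vertices as in two separate random graphs. All these sets have size $k+k'$, and midpoint concavity follows.

The second part passes from the limit $s$ to individual ratios. The number $(k+1)r_k$ is the average number of vertices that can be added to an independent $k$-set; this identity also underlies \cite{Heilman}. Adding or deleting a small fraction of the vertices changes that number only slightly. A single ratio therefore gives lower bounds on $i_{k\pm tn}$ for small $t$. If $k/n\to x$ and $r_k\to r$, these bounds yield
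\[
  s'_-(x)\leq\log r\leq s'_+(x).
\]
Concavity gives $s'_+\leq s'_-$, so $r=e^{s'(x)}$. This proves Theorem~\ref{thm:ratio} without any formula for $s$.

It remains to treat the indices near the mode, where consecutive ratios differ by order $1/n$. Put $Y_k=i_k/\E i_k$ in the configuration model. An entropy inequality allows us to expand $\E[Y_kY_l]$ in powers of $1/n$, with coefficients that are smooth in $(k/n,l/n)$, for densities below $b_d$. Hence the second differences of $Y_k$ are uniformly $\OP(n^{-3/2})$. Small subgraph conditioning keeps $Y_k$ away from zero, so $i_k$ inherits the strict log-concavity of $\E i_k$.

\subsection{Organization}
Section~\ref{sec:models} defines the random multigraphs and states the interpolation theorem. Section~\ref{sec:concavity} proves that the free energy is concave in the cardinality, and Section~\ref{sec:ratios} deduces Theorem~\ref{thm:ratio}. Section~\ref{sec:moments} contains the moment calculations. Section~\ref{sec:simple} treats small cardinalities and proves Theorem~\ref{thm:main}.

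\section{Random multigraphs and the interpolation criterion}\label{sec:models}

We first fix notation for the two models. In a multigraph $G$, let $e_G(S)$ be the number of edges with both endpoints in $S$, including loops and counted with multiplicity. A set $S$ is independent if $e_G(S)=0$. If $G$ has $n$ vertices, put
\[
  L(G)=\Bigl(\frac1n\sum_v(1+\deg v)^2\Bigr)^{1/2}.
\]
By Cauchy--Schwarz, every set $S$ of at most $j$ vertices satisfies
\begin{equation}\label{eq:sparse}
  \sum_{v\in S}(1+\deg v)\leq L(G)\sqrt{jn}.
\end{equation}

The configuration model $\CM_{n,d}$ gives each vertex $d$ half-edges and pairs all the half-edges uniformly at random. We use two standard facts from \cite[Section~2]{Wormald}. First, $\CM_{n,d}$ is simple with probability bounded away from zero as $n\to\infty$, and its conditional law on that event is the law of $G_{n,d}$. Second, if a function $X$ of the pairing changes by at most $K$ when two pairs exchange partners, then
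\begin{equation}\label{eq:switching}
  \Pp(|X-\E X|\geq t)\leq2\exp\bigl(-t^2/(dnK^2)\bigr).
\end{equation}

The Poisson multigraph $\CM(n,c)$ has, independently for each ordered pair $(u,v)\in[n]^2$, a Poisson number of edges $uv$ with mean $c/(2n)$. In both multigraph models, $\E L=O(1)$.

Now let $V=A\sqcup B$, with $d$ half-edges at each vertex and with $d|A|$ and $d|B|$ even. For $q\in\Z_{\geq0}^3$, let $\cM(q)$ be the set of partial pairings with $q_1$ pairs inside $A$, $q_2$ pairs inside $B$, and $q_3$ pairs between the blocks. Call $q$ feasible if $\cM(q)\neq\varnothing$. Given a real function $g$ of multigraphs on $V$, which may depend on the vertex labels, let $F(q)$ be the average of $g$ over the multigraphs defined by the members of $\cM(q)$. Let $e_1,e_2,e_3$ be the coordinate vectors, and set $\psi(x)=7\sqrt{x\log(1+x)}$.

The next statement is \cite[Proposition~4.2 and Corollary~4.3]{Huang}, and its proof goes back to \cite{Salez}.

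\begin{proposition}\label{prop:huang}
Suppose that $F$ has the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.8em]
\item For feasible $q$ and $q'$, we have $|F(q)-F(q')|\leq\|q-q'\|_1$.
\item If $\ell\geq2$ and $q+\ell e_3$ is feasible, then
\[
  \tfrac12\bigl(F(q+e_1)+F(q+e_2)\bigr)\leq F(q+e_3)+2/\ell.
\]
\end{enumerate}
Let $G_A$, $G_B$, and $G_V$ be independent $d$-regular configuration models on $A$, $B$, and $V$. Then
\begin{equation}\label{eq:huang}
  \E g(G_A\sqcup G_B)\leq\E g(G_V)+\psi(d|V|/2).
\end{equation}
\end{proposition}

As in \cite{Salez,AL}, the hypotheses can be checked on the matrix of edge increments.

\begin{corollary}\label{cor:criterion}
Suppose that, for every $G$, the matrix $\Delta_{uv}=g(G+uv)-g(G)$ is negative semidefinite and has entries in $[-1,0]$. Then \eqref{eq:huang} holds.
\end{corollary}

\begin{proof}
Suppose that $q+e_i$ is feasible. All members of $\cM(q)$ have the same number of extensions to $\cM(q+e_i)$, and each member of $\cM(q+e_i)$ extends exactly $q_i+1$ members of $\cM(q)$. A uniform extension of a uniform partial pairing is therefore uniform. In particular, $|F(q+e_i)-F(q)|\leq1$. Feasibility is preserved when coordinates decrease, so (H1) follows by passing from $q$ to $q'$ through their coordinatewise minimum.

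For (H2), fix a member of $\cM(q)$. Each block has at least $\ell$ unmatched half-edges. Let $\mu_A$ be the law of the vertex carrying a uniform unmatched half-edge of $A$, and define $\mu_B$ in the same way. A uniform new pair between the blocks has mean increment $\mu_A^{\mathsf T}\Delta\mu_B$. Two independent uniform unmatched half-edges of $A$ coincide with probability at most $1/\ell$. Hence the mean increment of a uniform new pair inside $A$ is within $1/\ell$ of $\mu_A^{\mathsf T}\Delta\mu_A$, and likewise for $B$. The average of the two internal increments thus exceeds the cross increment by at most
\[
  \tfrac12(\mu_A-\mu_B)^{\mathsf T}\Delta(\mu_A-\mu_B)+1/\ell\leq1/\ell.
\]
Averaging over $\cM(q)$ gives (H2).
\end{proof}

\section{Concavity of the free energy at fixed cardinality}\label{sec:concavity}

This section studies a penalized count of vertex sets. We compute its edge increments, compare different cardinalities on two blocks, and then take the limit.

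Fix $\beta>0$ and write $w=1-e^{-\beta}$. For a nonempty family $\cF\subseteq2^V$ that does not depend on $G$, let
\[
  Z_{\cF}(G)=\sum_{S\in\cF}e^{-\beta e_G(S)}.
\]
When $\cF$ consists of all $k$-sets, we write $Z_k$, or $Z_k^\beta$ if $\beta$ varies.

\subsection{The two-block comparison}

The following lemma uses the series expansion from \cite{BGT,Salez}.

\begin{lemma}\label{lem:increment}
Let $\Delta_{uv}=\log Z_{\cF}(G+uv)-\log Z_{\cF}(G)$, and let $S\in\cF$ be sampled with probability proportional to $e^{-\beta e_G(S)}$. Then $-\beta\leq\Delta_{uv}\leq0$, and for every $z\in\R^V$,
\[
  z^{\mathsf T}\Delta z\leq-w\Bigl(\E\sum_{u\in S}z_u\Bigr)^2.
\]
\end{lemma}

\begin{proof}
We have $\Delta_{uv}=\log(1-w\Pp(u,v\in S))$, which gives the first assertion. Let $S_1,S_2,\dots$ be independent copies of $S$. Expanding the logarithm gives
\[
  z^{\mathsf T}\Delta z
  =-\sum_{j\geq1}\frac{w^j}{j}\,
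  \E\Bigl[\Bigl(\sum_{u\in S_1\cap\dots\cap S_j}z_u\Bigr)^2\Bigr].
\]
Keep the term $j=1$ and apply Jensen's inequality.
\end{proof}

In either multigraph model on $n$ vertices, set $f_n(k)=\E\log Z_k$.

\begin{proposition}\label{prop:blocks}
Let $N=n+n'$, $0\leq k\leq n$, and $0\leq k'\leq n'$. In the configuration model, with $dn$ and $dn'$ even,
\begin{equation}\label{eq:blocks-regular}
  f_N(k+k')\geq f_n(k)+f_{n'}(k')-\beta\psi(dN/2).
\end{equation}
In the Poisson model,
\begin{equation}\label{eq:blocks-poisson}
  f_N(k+k')\geq f_n(k)+f_{n'}(k')
  +\frac{cw\,nn'}{2N}\Bigl(\frac kn-\frac{k'}{n'}\Bigr)^2.
\end{equation}
\end{proposition}

\begin{proof}
Take $|A|=n$ and $|B|=n'$, and let $\cF$ consist of the sets with $k$ vertices in $A$ and $k'$ vertices in $B$. Then $Z_{\cF}\leq Z_{k+k'}$ on every multigraph, and
\[
  Z_{\cF}(G_A\sqcup G_B)=Z_k(G_A)Z_{k'}(G_B).
\]
By Lemma~\ref{lem:increment}, Corollary~\ref{cor:criterion} applies to $g=\beta^{-1}\log Z_{\cF}$. This proves \eqref{eq:blocks-regular}.

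For the Poisson model and $t\in[0,1]$, give the ordered pair $(u,v)$ a Poisson number of edges with mean
\[
  \frac c2\Bigl(\frac tN+(1-t)\frac{\1_{\{u,v\in A\}}}{n}
  +(1-t)\frac{\1_{\{u,v\in B\}}}{n'}\Bigr).
\]
The derivative of this mean in $t$ is $-\frac{cnn'}{2N}z_uz_v$, where $z=\1_A/n-\1_B/n'$. Differentiating the Poisson expectation and using Lemma~\ref{lem:increment}, we obtain
\[
  \frac{\mathrm d}{\mathrm dt}\E\log Z_{\cF}
  =-\frac{cnn'}{2N}\,\E[z^{\mathsf T}\Delta z]
  \geq\frac{cw\,nn'}{2N}\Bigl(\frac kn-\frac{k'}{n'}\Bigr)^2.
\]
Integration over $[0,1]$ gives \eqref{eq:blocks-poisson}.
\end{proof}

\subsection{The limiting free energy}

Let $h(x)=-x\log x-(1-x)\log(1-x)$, so that $\binom nj\leq e^{nh(j/n)}$.

\begin{proposition}\label{prop:soft}
Let $G_n$ be as in Theorem~\ref{thm:ratio}. For every $\beta>0$, there is a continuous concave function $s_\beta$ on $[0,1]$ such that
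\begin{equation}\label{eq:soft}
  \max_{0\leq k\leq n}\Bigl|\frac1n\log Z_k^\beta(G_n)-s_\beta(k/n)\Bigr|\longrightarrow0
\end{equation}
in probability. For $G(n,c/n)$, the function $s_\beta(x)+cwx^2/2$ is also concave.
\end{proposition}

\begin{proof}
Let $k+j\leq n$. If a $k$-set is contained in a $(k+j)$-set, their edge counts differ by at most $L(G)\sqrt{jn}$, by \eqref{eq:sparse}. Each set of either size is comparable under inclusion with at least one and at most $\binom nj$ sets of the other size. Therefore
\begin{equation}\label{eq:equicontinuity}
  |\log Z_{k+j}(G)-\log Z_k(G)|\leq\beta L(G)\sqrt{jn}+nh(j/n).
\end{equation}

Fix $x\in[0,1]$ and put $u_n=f_n(\lfloor xn\rfloor)$. Proposition~\ref{prop:blocks}, together with the case $j=1$ of \eqref{eq:equicontinuity}, gives
\[
  u_{n+n'}\geq u_n+u_{n'}-C(n+n')^{2/3}.
\]
Also $|u_n|=O(n)$. By the de Bruijn--Erd\H os extension of Fekete's lemma \cite{dBE}, these two bounds imply that $u_n/n$ has a finite limit $s_\beta(x)$. For odd $d$, we apply that lemma to the even indices. By \eqref{eq:equicontinuity}, the limit is continuous and the convergence is uniform in $x$.

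Now take $n=n'$ in Proposition~\ref{prop:blocks}. In the limit,
\[
  s_\beta\Bigl(\frac{x+y}2\Bigr)\geq\frac{s_\beta(x)+s_\beta(y)}2,
\]
with an additional term $cw(x-y)^2/8$ on the right in the Poisson model. Together with continuity, this gives both concavity assertions.

In the configuration model, \eqref{eq:switching} applies to each $\log Z_k$ with $K=2\beta$. A union bound over $k$ proves \eqref{eq:soft} for $\CM_{n,d}$, and conditioning on simplicity proves it for $G_{n,d}$.

For the other model, let $M$ have exactly $\lfloor cn/2\rfloor$ edges, with independent uniform endpoints. The bounded differences inequality and a union bound show that $n^{-1}\max_k|\log Z_k(M)-\E\log Z_k(M)|\to0$ in probability. We can couple $\CM(n,c)$ with $M$ so that they differ in $O(\sqrt n)$ edges in expectation. Working pair by pair, we can couple it with $G(n,c/n)$ so that they differ in $O(1)$ edges in expectation. One edge changes each $\log Z_k$ by at most $\beta$, so \eqref{eq:soft} follows.
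\end{proof}

\section{The limiting ratio of consecutive terms}\label{sec:ratios}

We now prove Theorem~\ref{thm:ratio}. After removing the penalty parameter, we show that a single ratio $r_k$ bounds the terms on both sides of $k$ from below. Comparing these bounds with concavity determines the ratio.

Define $s=\inf_{\beta\in\mathbb N}s_\beta$, which is also the decreasing limit of the $s_\beta$. This is a concave function with values in $[-\infty,\log2]$, and $s(0)=0$. Let
\[
  x_*=\sup\{x:s(x)>-\infty\}.
\]
Then $s$ is finite and continuous on $(0,x_*)$.

There is a constant $L$ such that $L(G_n)\leq L$ with high probability. Indeed, $L(G_{n,d})=d+1$, and $L(G(n,c/n))^2$ converges in probability to $1+3c+c^2$. Call a deterministic sequence of simple graphs $(G_n)$, indexed by an infinite set of orders $n$, \emph{typical} if $L(G_n)\leq L$ for all large $n$ and \eqref{eq:soft} holds for every $\beta\in\mathbb N$. Place the random graphs on a common probability space. By a diagonal argument, every subsequence has a further subsequence that is almost surely typical. It therefore suffices to prove \eqref{eq:ratio-limit} for typical sequences.

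\subsection{Removing the penalty}

\begin{lemma}\label{lem:hard}
Let $(G_n)$ be typical, and suppose that $k_n/n\to x$. If $0<x<x_*$, then $n^{-1}\log i_{k_n}(G_n)\to s(x)$. If $x>x_*$, then $i_{k_n}(G_n)=0$ for all large $n$.
\end{lemma}

\begin{proof}
Since $i_k\leq Z_k^\beta$ for every $\beta$, we have $\limsup n^{-1}\log i_{k_n}\leq s(x)$. This gives the second assertion, because $i_{k_n}$ is an integer.

For the lower bound, take $y\in(x,x_*)$ and choose an integer $\beta$ with
\[
  \log2-\beta(y-x)/2<s(y).
\]
We have $Z^\beta_{\lfloor yn\rfloor}\geq e^{ns(y)-o(n)}$. By the choice of $\beta$, the sets spanning more than $(y-x)n/2$ edges make a negligible contribution. Hence at least $e^{ns(y)-o(n)}$ sets of size $\lfloor yn\rfloor$ span at most $(y-x)n/2$ edges. Deleting an endpoint of each edge shows that every such set contains an independent $k_n$-set when $n$ is large. A given $k_n$-set lies in at most $e^{nh(y-x)+o(n)}$ sets of size $\lfloor yn\rfloor$. Thus
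\[
  \liminf_{n\to\infty}\frac1n\log i_{k_n}\geq s(y)-h(y-x).
\]
Now let $y$ decrease to $x$.
\end{proof}

\subsection{Adding and deleting vertices}

For an independent set $I$ in a simple graph, call a vertex \emph{free} if it is neither in $I$ nor adjacent to $I$. Let $U(I)$ be the number of free vertices, and let $\overline U_k$ be its average over independent $k$-sets. Double counting gives
\begin{equation}\label{eq:free}
  \overline U_k=(k+1)r_k.
\end{equation}
By \eqref{eq:sparse}, we have $U(I)\geq n-L(G)\sqrt{kn}$ when $|I|=k$. In particular, if $L(G)\leq L$ and $n>4$, then
\begin{equation}\label{eq:start}
  r_k\geq\frac{n}{2(k+1)}>1\qquad\text{for }0\leq k\leq\frac n{4L^2}.
\end{equation}
With Lemma~\ref{lem:hard}, this also shows that $x_*>0$.

\begin{lemma}\label{lem:propagate}
Let $G$ be a simple graph on $n$ vertices with $L(G)\leq L$. Let $k\leq\alpha(G)$ and $j\geq1$, and put $R=1+L\sqrt{jn}$. Then
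\begin{align}
  i_{k+j}&\geq\frac{i_k}{n}\Bigl(\frac{\overline U_k-R}{k+j}\Bigr)^j
  &&\text{if }\overline U_k>R,\label{eq:up}\\
  i_{k-j}&\geq\frac{i_k}{n+1}\Bigl(\frac{k-j}{\overline U_k+R}\Bigr)^j
  &&\text{if }j\leq k.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sparse}, adding or deleting at most $j$ vertices changes $U$ by at most $R-1$.

Since $U\leq n$, at least $i_k/n$ independent $k$-sets have $U\geq\overline U_k-1$. Starting from any of them, add $j$ free vertices one at a time. There are at least $\overline U_k-R$ choices at each step. Each independent $(k+j)$-set is produced at most $(k+j)^j$ times, which proves \eqref{eq:up}.

By Markov's inequality, at least $i_k/(n+1)$ independent $k$-sets have $U\leq\overline U_k+1$. From any of them, delete an ordered list of $j$ vertices. There are at least $(k-j)^j$ such lists. The resulting set $I$ has $U(I)\leq\overline U_k+R$, and every deleted vertex is free for $I$. Hence $I$ is produced at most $(\overline U_k+R)^j$ times, which proves \eqref{eq:down}.
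\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Write $s'_-$ and $s'_+$ for the one-sided derivatives of $s$. Define
\[
  \rho(x)=\exp(s'_+(x))\quad\text{for }0<x<x_*,
  \qquad
  \rho(x)=0\quad\text{for }x_*\leq x\leq1.
\]
This function is nonincreasing.

Let $(G_n)$ be typical. Suppose that, along a subsequence, $k_n\leq\alpha(G_n)$, $k_n/n\to x>0$, and $r_{k_n}\to r$. We claim that $r=\rho(x)$. By \eqref{eq:free}, we have $r\leq1/x$ and $\overline U_{k_n}/n\to xr$. Lemma~\ref{lem:hard} gives $x\leq x_*$.

Suppose first that $r>0$. For $0<t<(xr/L)^2$, inequality \eqref{eq:up} with $j=\lfloor tn\rfloor$ shows that $i_{k_n+j}>0$ for large $n$. Hence $x+t\leq x_*$ for all such $t$, which means that
\begin{equation}\label{eq:endpoint}
  xr\leq L\sqrt{x_*-x}.
\end{equation}
In particular, $x=x_*$ forces $r=0$, as claimed.

Now let $x<x_*$. Take logarithms in \eqref{eq:up} and \eqref{eq:down}, divide by $n$, and apply Lemma~\ref{lem:hard}. For small $t>0$, we obtain
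\begin{align*}
  s(x+t)-s(x)&\geq t\log\frac{xr-L\sqrt t}{x+t}\qquad\text{if }r>0,\\
  s(x)-s(x-t)&\leq t\log\frac{xr+L\sqrt t}{x-t}.
\end{align*}
Dividing by $t$ and letting $t\to0$ gives
\[
  \exp(s'_-(x))\leq r\leq\exp(s'_+(x)).
\]
Since $s$ is concave, both inequalities are equalities. This proves the claim.

For any $x\in(0,x_*)$, we may apply this argument to a subsequence of $k_n=\lfloor xn\rfloor$. It shows that $s$ is differentiable at $x$ and that $x\rho(x)\leq L\sqrt{x_*-x}$. A differentiable concave function has a continuous derivative, so $\rho$ is continuous on $(0,1]$. If \eqref{eq:ratio-limit} failed for a typical sequence, compactness would give a subsequence contradicting the claim. This proves \eqref{eq:ratio-limit}.

For $G(n,c/n)$, letting $\beta\to\infty$ in Proposition~\ref{prop:soft} shows that $s(x)+cx^2/2$ is concave. Thus $\rho$ is strictly decreasing on $(0,x_*)$. By \eqref{eq:start}, it tends to infinity at zero, and it vanishes at $x_*$. It therefore takes the value one exactly once. The last assertion follows from \eqref{eq:ratio-limit} and \eqref{eq:start}.
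\end{proof}

\section{Moments and log-concavity in the configuration model}\label{sec:moments}

We next estimate the ratios more precisely at densities below $b_d$. We first prove an entropy inequality and use it to expand the second moment. Small subgraph conditioning then supplies a lower bound on $i_k$, which lets us pass to logarithms.

Throughout this section, $i_k=i_k(\CM_{n,d})$, and $J$ is a compact subinterval of $(0,b_d)$. Constants may depend on $d$ and $J$. Write $\theta(x)=x/(1-x)$. By \eqref{eq:ab}, a density $x\in(0,1/2)$ satisfies $x<b_d$ exactly when
\begin{equation}\label{eq:good}
  2\log(1/\theta(x))>d\,\theta(x).
\end{equation}
The number $\theta=\theta(a_d)$ solves $\theta=(1-\theta)^d$, so $\log(1/\theta)\geq d\theta$. This proves that $a_d<b_d$.

\subsection{The first two moments}

Consider labelings of the vertices by a finite set $T$ of types, with $n_t$ vertices of type $t$ and with $m_{tt'}$ edges for each unordered pair of types, possibly equal. If these numbers are consistent with $d$-regularity, the expected number of such labelings is
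\begin{equation}\label{eq:count}
  \frac{n!}{\prod_tn_t!}\cdot
  \frac{\prod_t(dn_t)!}{(dn-1)!!\,\prod_t2^{m_{tt}}\prod_{\{t,t'\}}m_{tt'}!}.
\end{equation}
Let $\nu$ be the law of the pair of types on a uniform directed edge, and let $\mu(t)=n_t/n$ be its marginal. With $H$ denoting entropy, set
\[
  \Lambda(\nu)=\frac d2H(\nu)-(d-1)H(\mu).
\]
By Stirling's formula, \eqref{eq:count} always equals $n^{O(1)}e^{n\Lambda(\nu)}$. Suppose that edges are permitted only for certain pairs of types, and that all $n_t$ and all permitted $m_{tt'}$ are of order $n$. Then Stirling's series expresses \eqref{eq:count} as
\begin{equation}\label{eq:stirling}
  \sqrt{\pi n}\,d^{|T|/2}\prod_{\{t,t'\}}(2\pi m_{tt'})^{-1/2}\,e^{n\Lambda(\nu)}
  \Bigl(1+\sum_{j=1}^3n^{-j}c_j(\nu)+O(n^{-4})\Bigr),
\end{equation}
where the product is over the permitted pairs and the $c_j$ are smooth.

An independent set of size $k=xn$ has $T=\{0,1\}$ and edge law $\nu_x$, where $\nu_x(0,1)=\nu_x(1,0)=x$ and $\nu_x(0,0)=1-2x$. Put $\varphi(x)=\Lambda(\nu_x)$. Uniformly for $x\in J$,
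\begin{equation}\label{eq:first}
  \log\E i_k=n\varphi(x)-\tfrac12\log\bigl(2\pi nx(1-2x)\bigr)+n^{-1}c_1(\nu_x)+O(n^{-2}).
\end{equation}
Direct differentiation gives
\begin{equation}\label{eq:phi}
  \varphi'(x)=\log\frac{(1-2x)^d}{x(1-x)^{d-1}},
  \qquad
  \varphi''(x)=-\frac1x-\frac{2d}{1-2x}+\frac{d-1}{1-x}<0.
\end{equation}
In particular, $\varphi'(a_d)=0$.

A pair $(I,I')$ of independent sets, of sizes $k=xn$ and $l=yn$, has $T=\{00,01,10,11\}$. Suppose that $|I\cap I'|=un$ and that $dnz$ edges join $I\setminus I'$ to $I'\setminus I$. Up to symmetry, the permitted entries of the edge law are
\begin{equation}\label{eq:pair-law}
\begin{gathered}
  \nu(11,00)=u,\qquad\nu(10,01)=z,\qquad\nu(10,00)=x-u-z,\\
  \nu(01,00)=y-u-z,\qquad\nu(00,00)=1-2x-2y+2u+2z.
\end{gathered}
\end{equation}
Thus $\E[i_ki_l]$ is the sum of \eqref{eq:count} over the points $(u,z)\in n^{-1}\Z\times(dn)^{-1}\Z$ for which these entries are nonnegative. Define
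\[
  \Psi_{x,y}(u,z)=\Lambda(\nu)-\varphi(x)-\varphi(y).
\]
The choice $u=z=xy$ gives the product of $\nu_x$ and $\nu_y$. At this point all five entries are positive and $\Psi_{x,y}=0$.

\begin{lemma}\label{lem:entropy}
There is $\eta>0$ such that, for $x,y\in J$ and all $(u,z)$ for which the entries in \eqref{eq:pair-law} are nonnegative,
\[
  \Psi_{x,y}(u,z)\leq-\eta\bigl((u-xy)^2+(z-xy)^2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $x\leq y$. Write $\theta=\theta(y)$, and let $((\sigma,\tau),(\sigma',\tau'))$ have law $\nu$. Let $D_1$ be the mutual information of $\sigma$ and $\tau$, and let $D_2$ be that of $(\sigma,\sigma')$ and $(\tau,\tau')$. Then $D_2$ is the relative entropy of $\nu$ with respect to $\nu_x\otimes\nu_y$, and
\begin{equation}\label{eq:Psi}
  \Psi_{x,y}=(d-1)D_1-\frac d2D_2.
\end{equation}

Let $\bar\sigma$ and $\bar\tau$ be the variables $\sigma$ and $\tau$ normalized to have mean zero and variance one, and let $\kappa=\E[\bar\sigma\bar\tau]$. The law of $(\sigma,\tau)$ has density $f=1+\kappa\bar\sigma\bar\tau$ with respect to the product of its marginals. Under $\nu_x$, the two endpoints have correlation $-\theta(x)$. Apply the variational formula for relative entropy to the test function $\log\bigl(f(\sigma,\tau)f(\sigma',\tau')\bigr)$. This gives
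\begin{equation}\label{eq:D2}
  D_2\geq2D_1-\log\bigl(1+\kappa^2\theta(x)\theta(y)\bigr)\geq2D_1-\kappa^2\theta^2.
\end{equation}

We bound $\kappa$ by Hoeffding's inequality \cite{Hoeffding} for the relative entropy of Bernoulli laws,
\[
  D(p\,\|\,y)\geq\frac{\log(1/\theta)}{1-2y}(p-y)^2,\qquad0\leq p\leq1.
\]
To verify it, note that $D(p\,\|\,y)/(p-y)^2=\int_0^1\frac{1-t}{y_t(1-y_t)}\,\mathrm dt$, where $y_t=y+t(p-y)$. This is convex in $p$, and its derivative vanishes at $p=1-y$, where equality holds. Now substitute $p=\Pp(\tau=1\mid\sigma)$, which has mean $y$ and variance $\kappa^2y(1-y)$. Taking expectations gives
\[
  D_1\geq\kappa^2\,\frac{y(1-y)}{1-2y}\log(1/\theta)
  =\kappa^2\,\frac{\theta\log(1/\theta)}{1-\theta^2}
  \geq\kappa^2\theta\log(1/\theta).
\]
Together with \eqref{eq:D2}, this yields $D_2\geq\bigl(2-\theta/\log(1/\theta)\bigr)D_1$. By \eqref{eq:good}, the factor in parentheses is at least some constant $q>2(d-1)/d$ on $J$. Hence \eqref{eq:Psi} gives
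\[
  \Psi_{x,y}\leq-\Bigl(\frac d2-\frac{d-1}q\Bigr)D_2,
\]
and Pinsker's inequality completes the proof.
\end{proof}

Put $Y_k=i_k/\E i_k$.

\begin{proposition}\label{prop:expansion}
There are smooth functions $K_0,\dots,K_3$ on $(0,b_d)^2$ such that, uniformly for $k/n,l/n\in J$,
\begin{equation}\label{eq:expansion}
  \E[Y_kY_l]=\sum_{j=0}^3n^{-j}K_j(k/n,l/n)+O(n^{-4}).
\end{equation}
Moreover, $(d-1)\theta(x)^2<1$ and $K_0(x,x)=\bigl(1-(d-1)\theta(x)^2\bigr)^{-1/2}$ for $0<x<b_d$.
\end{proposition}

\begin{proof}
Write $x=k/n$, $y=l/n$, and $(u,z)=(xy,xy)+n^{-1/2}\zeta$. By Lemma~\ref{lem:entropy}, the terms with $|\zeta|>n^{1/10}$ contribute at most $n^{O(1)}e^{-\eta n^{1/5}}$ to $\E[Y_kY_l]$. The same lemma shows that the gradient of $\Psi_{x,y}$ vanishes at $(xy,xy)$, and that the negative of its Hessian there is a uniformly positive definite matrix $Q=Q(x,y)$.

For $|\zeta|\leq n^{1/10}$, apply \eqref{eq:stirling} to the summand and to both first moments. Taylor expansion in $n^{-1/2}$ puts the normalized summand in the form
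\[
  \frac{C(x,y)}n\,e^{-\zeta^{\mathsf T}Q\zeta/2}
  \Bigl(\sum_{j=0}^7n^{-j/2}P_j(\zeta)+O\bigl(n^{-4}(1+|\zeta|)^{24}\bigr)\Bigr).
\]
Here $P_0=1$, each $P_j$ is a polynomial with $P_j(-\zeta)=(-1)^jP_j(\zeta)$, and $C$ and the coefficients of the $P_j$ are smooth in $(x,y)$.

The variable $\zeta$ ranges over a translate of the lattice $n^{-1/2}(\Z\times d^{-1}\Z)$, which has covolume $1/(dn)$. The error terms therefore sum to $O(n^{-4})$. The main terms may be summed over the whole translated lattice at negligible cost. By Poisson summation, the sum of a polynomial times the Gaussian is $dn$ times its integral, up to an error smaller than every power of $1/n$, uniformly in the translate. The integrals with odd $j$ vanish. This proves \eqref{eq:expansion}, with
\[
  K_0=\frac{2\pi d\,C}{\sqrt{\det Q}}.
\]

It remains to evaluate $K_0$ for $x=y$. At $u=z=x^2$, the product of the five edge counts is $(dn)^5x^6(1-2x)^4/2$. The prefactor in \eqref{eq:stirling} is thus the reciprocal of $(2\pi n)^2\sqrt d\,x^3(1-2x)^2$. Dividing by the squared prefactor in \eqref{eq:first} gives
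\[
  C(x,x)=\frac1{2\pi\sqrt d\,x^2(1-2x)}.
\]
The Hessian of a relative entropy at its reference law is the chi-square form. By \eqref{eq:pair-law} and \eqref{eq:Psi}, we therefore have
\[
  \zeta^{\mathsf T}Q\zeta
  =\frac d{x^2}\bigl(\zeta_1^2+\zeta_2^2+\omega(\zeta_1+\zeta_2)^2\bigr)
  -\frac{(d-1)\zeta_1^2}{x^2(1-x)^2},
  \qquad\omega=\frac{2x(1-x)}{(1-2x)^2}.
\]
Since $1+2\omega=(1-2x)^{-2}$ and $1+\omega=\bigl(x^2+(1-x)^2\bigr)(1-2x)^{-2}$,
\[
  \det Q=\frac1{x^4}\Bigl(d^2(1+2\omega)-\frac{d(d-1)(1+\omega)}{(1-x)^2}\Bigr)
  =\frac{d\bigl(1-(d-1)\theta(x)^2\bigr)}{x^4(1-2x)^2}.
\]
This determinant is positive, and both remaining assertions follow.
\end{proof}

\subsection{Small subgraph conditioning}

Let $C_j$ be the number of $j$-cycles in $\CM_{n,d}$, for $j\geq1$. These counts converge jointly to independent Poisson variables $N_j$ with means $\lambda_j=(d-1)^j/(2j)$. We use Janson's form \cite[Theorem~1]{Janson} of the method of Robinson and Wormald. Let $Y\geq0$ be a function of the pairing with mean one, and let $\delta_j>-1$ satisfy $\sum_j\lambda_j\delta_j^2<\infty$. Suppose that, under the law weighted by $Y$, the $C_j$ converge jointly to independent Poisson variables with means $\lambda_j(1+\delta_j)$. Suppose also that $\E Y^2\to\exp(\sum_j\lambda_j\delta_j^2)$. Then $Y$ converges in distribution to the almost surely convergent product
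\begin{equation}\label{eq:W}
  W=\prod_{j\geq1}(1+\delta_j)^{N_j}e^{-\lambda_j\delta_j}.
\end{equation}

\begin{lemma}\label{lem:lower-tail}
There is a constant $C$ such that, for every $x\in J$ and $\varepsilon>0$,
\[
  \limsup_{n\to\infty}\Pp\bigl(Y_{\lfloor xn\rfloor}\leq\varepsilon\bigr)\leq C\varepsilon^2.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor xn\rfloor$ and $\theta=\theta(x)$. Up to relabeling the vertices, weighting by $Y_k$ amounts to conditioning a fixed $k$-set to be independent. Its half-edges are then matched uniformly to outside half-edges, and the remaining half-edges are paired uniformly. Put $\mu(1)=x$ and $\mu(0)=1-x$. A specified pair of half-edges at vertices of types $t$ and $t'$ is present with probability
\[
  (1+o(1))\frac{\nu_x(t,t')}{dn\,\mu(t)\mu(t')},
\]
and these probabilities multiply asymptotically for any bounded number of disjoint pairs.

Let $P(t,t')=\nu_x(t,t')/\mu(t)$. This stochastic matrix has eigenvalues $1$ and $-\theta$. There are $(1+o(1))n\mu(t)d(d-1)$ choices of a vertex of type $t$ with an ordered pair of its half-edges. Summing over the type sequences around a cycle, we find that the mean of $C_j$ tends to
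\[
  \lambda_j\tr P^j=\lambda_j(1+\delta_j),\qquad\delta_j=(-\theta)^j.
\]
The same count applies to collections of vertex-disjoint cycles. A union of distinct cycles that are not vertex-disjoint has more edges than vertices, and contributes $O(1/n)$. All joint factorial moments therefore have the required Poisson limits.

By Proposition~\ref{prop:expansion},
\[
  \E Y_k^2\longrightarrow\bigl(1-(d-1)\theta^2\bigr)^{-1/2}
  =\exp\Bigl(\sum_j\lambda_j\delta_j^2\Bigr).
\]
Hence $Y_k$ converges in distribution to \eqref{eq:W}. Fatou's lemma gives
\[
  \E W^{-2}\leq\exp\Bigl(\sum_j\lambda_j\bigl((1+\delta_j)^{-2}-1+2\delta_j\bigr)\Bigr).
\]
The summands are $O(\lambda_j\delta_j^2)$, so the right side is bounded uniformly for $x\in J$. The lemma follows from Markov's inequality.
\end{proof}

\subsection{Uniform estimates for the ratios}

\begin{proposition}\label{prop:fine}
With high probability, $i_k>0$ whenever $k/n\in J$. Moreover,
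\begin{align}
  \max_{k/n\in J}\bigl|\log r_k-\varphi'(k/n)\bigr|&=\OP(n^{-1}),\label{eq:fine1}\\
  \max_{k/n\in J}\Bigl|\log\frac{r_k}{r_{k-1}}-\frac{\varphi''(k/n)}n\Bigr|&=\OP(n^{-3/2}).\label{eq:fine2}
\end{align}
\end{proposition}

\begin{proof}
We work on a slightly larger compact subinterval of $(0,b_d)$, so that neighboring indices are covered. All sums and maxima below are over the corresponding values of $k$. Write
\[
  \nabla Y_k=Y_{k+1}-Y_k,\qquad\nabla^2Y_k=Y_{k+1}-2Y_k+Y_{k-1}.
\]
Apply these differences to \eqref{eq:expansion} in both variables, and then set $l=k$. Since the $K_j$ are smooth,
\[
  \E\bigl[(\nabla Y_k)^2\bigr]=O(n^{-2}),\qquad\E\bigl[(\nabla^2Y_k)^2\bigr]=O(n^{-4}).
\]
Summing the second bound over $k$ gives $\max_k|\nabla^2Y_k|=\OP(n^{-3/2})$. Also, for any one index $k_0$ in the range,
\begin{equation}\label{eq:lipschitz}
  \E\max_k|\nabla Y_k|\leq\E|\nabla Y_{k_0}|+\sum_k\E|\nabla^2Y_k|=O(n^{-1}).
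\end{equation}

For small $\varepsilon>0$, choose a grid of $O(\varepsilon^{-3/2})$ densities with mesh $\varepsilon^{3/2}$. If $Y_k\leq\varepsilon$ for some $k$, then either $Y_{\lfloor xn\rfloor}\leq2\varepsilon$ at a grid point $x$, or $(\varepsilon^{3/2}n+1)\max_k|\nabla Y_k|\geq\varepsilon$. By Lemma~\ref{lem:lower-tail} and \eqref{eq:lipschitz},
\[
  \limsup_{n\to\infty}\Pp\bigl(\min_kY_k\leq\varepsilon\bigr)=O(\varepsilon^{1/2}).
\]
Thus all $Y_k$ are positive with high probability, and $\max_kY_k^{-1}=\OP(1)$. It follows that, uniformly in $k$,
\[
  \frac{Y_{k+1}}{Y_k}=1+\OP(n^{-1}),
  \qquad
  \frac{Y_{k+1}Y_{k-1}}{Y_k^2}
  =1+\frac{\nabla^2Y_k}{Y_k}-\frac{\nabla Y_k\nabla Y_{k-1}}{Y_k^2}
  =1+\OP(n^{-3/2}).
\]
By \eqref{eq:first}, the first and second differences of $\log\E i_k$ are $\varphi'(k/n)+O(n^{-1})$ and $\varphi''(k/n)/n+O(n^{-2})$. Since $\log i_k=\log\E i_k+\log Y_k$, the proposition follows.
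\end{proof}

\section{Unimodality for simple regular graphs}\label{sec:simple}

We conclude by joining three ranges of $k$. Proposition~\ref{prop:fine} covers the mode, and Theorem~\ref{thm:ratio} covers the end of the sequence. For the beginning, we use a deterministic estimate based on a standard coupling; compare \cite{BD}.

\begin{lemma}\label{lem:small}
Let $G$ be a simple graph on $n$ vertices with maximum degree at most $d$. Then $r_{k+1}<r_k$ for $0\leq k\leq n/(8(d+1))$.
\end{lemma}

\begin{proof}
Let $U$ be the number of free vertices of a uniform independent $k$-set, so that $U\geq7n/8$. Counting extensions by two vertices gives $(k+1)(k+2)i_{k+2}\leq i_k\E U^2$. By \eqref{eq:free}, it therefore suffices to show that
\begin{equation}\label{eq:variance}
  \Var U<\frac{(\E U)^2}{k+1}.
\end{equation}
This is clear for $k=0$, so assume that $k\geq1$.

Consider the following Markov chain on ordered independent $k$-sets. Choose a coordinate and a vertex uniformly, and put the vertex in that coordinate if the result is again an ordered independent $k$-set. The chain is symmetric. Run two copies with the same choices, from states at Hamming distance $m$. The distance decreases by one with probability at least $(m/k)(1-2k(d+1)/n)$. It increases, by one, only if the chosen vertex lies in the closed neighborhood of an entry on which the states disagree. This has probability at most $2m(d+1)/n$. The expected new distance is thus at most
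\[
  m\Bigl(1-\frac1k+\frac{4(d+1)}n\Bigr)\leq m\Bigl(1-\frac1{2k}\Bigr).
\]
So the transition operator contracts Lipschitz constants by a factor $1-1/(2k)$. Applying this to its nonconstant eigenfunctions shows that the spectral gap is at least $1/(2k)$.

One step changes $U$ by at most $d+1$, and the Poincar\'e inequality gives $\Var U\leq k(d+1)^2$. Since $k(k+1)(d+1)^2\leq n^2/32<(\E U)^2$, this proves \eqref{eq:variance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in(a_d,b_d)$, choose $0<x_0<\min\{a_d,1/(8(d+1))\}$, and let $J=[x_0,x]$. The configuration model is simple with probability bounded away from zero. The estimates of Proposition~\ref{prop:fine} therefore hold for $G_{n,d}$.

By \eqref{eq:phi} and \eqref{eq:fine2}, with high probability $r_k<r_{k-1}$ whenever $k/n\in J$. Together with Lemma~\ref{lem:small}, this gives
\begin{equation}\label{eq:decreasing}
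  r_0>r_1>\dots>r_{\lfloor xn\rfloor}
\end{equation}
with high probability, which is the assertion about log-concavity.

By \eqref{eq:fine1}, the ratio $r_{\lfloor xn\rfloor}$ converges in probability to $e^{\varphi'(x)}<1$. By Theorem~\ref{thm:ratio}, this limit equals $\rho(x)$. Since $\rho$ is nonincreasing, the same theorem shows that with high probability
\[
  r_k<1\qquad\text{for all }xn\leq k\leq\alpha(G_{n,d}).
\]
Combined with \eqref{eq:decreasing}, this proves unimodality.

Finally, a mode $m$ satisfies $r_{m-1}\geq1\geq r_m$. Since $\varphi'(x_0)>0>\varphi'(x)$, with high probability both $(m-1)/n$ and $m/n$ lie in $J$ for every mode. Then \eqref{eq:fine1} gives $\varphi'(m/n)=\OP(n^{-1})$. As $\varphi'(a_d)=0$ and $\varphi''$ is bounded away from zero on $J$, we conclude that $m=a_dn+\OP(1)$.
\end{proof}

\end{document}
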